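\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\pg}{\mathfrak p}
\newcommand{\sg}{\mathfrak s}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\kg}{\mathfrak k}
\newcommand{\mg}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\qg}{\mathfrak q}
\newcommand{\ug}{\mathfrak u}
\newcommand{\wg}{\mathfrak w}
\newcommand{\zg}{\mathfrak z}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
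\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Cartan connections and projective parameters]{Existence of Cartan connections and projective parameters on curves in generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly which types of integral curves in a generalized flag variety admit a natural Cartan connection, and which admit a natural projective parameter. The sufficient condition of Doubrov and Zelenko for the first property is shown to be necessary and is reduced to a dimension count. The second property is strictly weaker. Both criteria also cover non-integral curves whose type is homogeneous of any negative degree.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with two existence problems in the local geometry of curves in a generalized flag variety $G/P$. A non-degenerate curve in projective space carries a canonical projective parameter and a canonical Cartan connection~\cite{wilch,seashi}. We find all types of integral curves in $G/P$ for which either statement remains true.

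Doubrov and Zelenko~\cite[Theorem~1]{dz} attach a frame bundle to each integral curve of constant type, once a normalization space $W$ is chosen. If $W$ is invariant under the isotropy group of the flat curve, they obtain a Cartan connection, and hence a projective parameter. They show that an invariant $W$ exists when the symmetry algebra of the flat curve is reductive, and in a non-reductive example for $G_2$. They also show that there is none for generic integral curves in $F_{2,4}(\R^5)$. From this they conclude that these curves have no uniform projective parameter, but their argument excludes only constructions based on an invariant $W$.

The theory is developed for linear groups in~\cite{flags}, and the problem of classifying symbols with an invariant normalization is raised, in a wider setting, in~\cite{quasi}. Doubrov, Machida and Morimoto~\cite{dmm} treat filtered submanifolds of any dimension, again obtaining Cartan connections under the hypothesis that invariant complements exist. We know of no earlier necessary and sufficient condition for either problem.

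Our criteria concern all local equivariant constructions that depend smoothly on the curve. They hold for every real semisimple group and every parabolic subgroup. For example, they show that curves in $\Gr_r(\R^n)$ whose osculating spaces have the largest possible dimensions carry a natural projective parameter if and only if $r$ divides $n$.

We use the following notation. The Lie algebra $\g=\bigoplus\g_i$ of $G$ is real, semisimple and graded, with Killing form $K$. The symbol $\perp$ always refers to $K$. We fix a non-zero homogeneous element $x$ of negative degree $-N$ and \emph{divide all degrees by $N$}. Thus $x\in\g_{-1}$, and degrees may be fractional. Let $e$ be the grading element after this rescaling. Put
\[
\pg=\sum_{i\ge0}\g_i,\qquad \pg_+=\sum_{i>0}\g_i,\qquad \pg^{(1)}=\sum_{i\ge1}\g_i .
\]
Then $P=G_0\ltimes\exp\pg_+$, where $G_0$ is the stabilizer of $e$ in $P$. We write $o$ for the origin of $G/P$ and $\omega$ for the left Maurer--Cartan form.

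An immersed curve is \emph{of type $x$} if locally it has a parameter $t$ and a lift $g(t)\in G$ such that
\[
g^{-1}\dot g=x+A(t),\qquad A(t)\in\pg .
\]
Such lifts are called \emph{adapted}. For $N=1$ these curves are the integral curves of type $x$ of~\cite{dz}. The case $N=2$ includes all curves transverse to the contact distribution of a contact grading. The \emph{flat curve} is $\gamma_0(t)=\exp(tx)o$.

The criteria are stated in Section~\ref{sec:main}. Section~\ref{sec:prep} collects the tools, and Sections~\ref{sec:cartan} and~\ref{sec:proj} contain the proofs. Section~\ref{sec:ex} makes the answer explicit for all flag varieties of $SL(V)$. Section~\ref{sec:disc} treats curved geometries and the limits of the results.

\section{Formulation of the main results}\label{sec:main}
The symmetry algebra $\sg$ of the flat curve is the largest $\ad x$-stable subspace of $\R x+\pg$ (see~\cite{dz}). It is graded, and
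\begin{equation}\label{eq:s}
\sg_i=\{u\in\g_i\mid [x,u]\in\sg_{i-1}\}\quad\text{for } i\ge0 .
\end{equation}
The isotropy group of the flat curve is $S^{(0)}=S_0\exp(\sg\cap\pg_+)$, where $S_0$ is the stabilizer of the line $\R x$ in $G_0$. Its Lie algebra is $\sg^{(0)}=\sg\cap\pg$. A \emph{normalization space} is a graded complement $W$ to $\sg^{(0)}+[x,\pg^{(1)}]$ in $\pg$.

\begin{dfn}
A construction defined for all curves of type $x$ is \emph{natural} if it commutes with restriction to open arcs, with reparametrization and with the action of $G$, and takes smooth families of curves to smooth families.

A \emph{natural projective structure} is a natural assignment, to each curve, of an atlas of parameters related by M\"obius transformations.

A \emph{natural Cartan connection} is a natural assignment of a principal $S^{(0)}$-subbundle $E_\gamma\subset\gamma^*G$ and an $\sg$-valued Cartan connection $\eta_\gamma$ on it. For the flat curve it is required to give the homogeneous model: $\exp(tx)$ is a section of $E_{\gamma_0}$, and $\eta_{\gamma_0}=\omega$.
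\end{dfn}

No normalization condition is assumed here, and no bound on the number of derivatives.

Let $\pg_t=\Ad(\exp tx)\pg$ be the isotropy algebra of the point $\gamma_0(t)$. Put
\[
\nn=\bigcap_t\pg_t,\qquad \qg=\sum_t\pg_t .
\]
By the graded Jacobson--Morozov theorem~\cite{dou}, there are $h\in\g_0$ and $y\in\g_1$ with $[h,x]=-2x$, $[h,y]=2y$ and $[y,x]=h$. Let $\ag\cong\sll(2,\R)$ be the span of $x,h,y$. Then $\nn$ is the largest $\ag$-submodule of $\g$ contained in $\pg$, and $\sg=\ag\ltimes\nn$. Let $\nb$ be the largest $\ag$-submodule contained in $\sum_{i\le0}\g_i$, and let $\bg$ be the subalgebra generated by $\nn$ and $\nb$.

\begin{thm}\label{thm:cartan}
The following conditions are equivalent:
\begin{enumerate}
\item curves of type $x$ admit a natural Cartan connection;
\item there is an $S^{(0)}$-invariant normalization space;
\item the Lie algebra $\sg_0$ is reductive and $\dim\bg\le\dim(\nn+\nb)+3$.
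\end{enumerate}
\end{thm}

When these conditions hold, an invariant $W$ is given by~\eqref{eq:W1} or~\eqref{eq:W2}.

\begin{thm}\label{thm:proj}
Curves of type $x$ admit a natural projective structure if and only if
\[
x\notin[\nn,\qg].
\]
This condition holds, in particular, whenever $\sg_0$ is reductive.
\end{thm}

Here $[\nn,\qg]$ is the linear span of the brackets. The projective structure is given explicitly by~\eqref{eq:Q}.

\begin{rem}
Condition (3) holds if $[\ag,\nn]=0$, because $\nn+\nb$ is then the centralizer of $\ag$. This covers all reductive $\sg$ and the non-reductive $G_2$ example of~\cite{dz}. Section~\ref{sec:ex} shows that each of the implications
\begin{align*}
[\ag,\nn]=0&\ \Longrightarrow\ \text{natural Cartan connection}\\
&\ \Longrightarrow\ \sg_0\text{ reductive}\ \Longrightarrow\ \text{natural projective structure}
\end{align*}
is strict.
\end{rem}

\section{Strings and linearization}\label{sec:prep}
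\subsection{Strings}
The element $z=e-h/2$ commutes with $\ag$. Hence $\g$ is a sum of graded irreducible $\ag$-modules. Such a module is called a \emph{string} $[a,b]$ if it occupies the degrees $a,a+1,\dots,b$. On it $\ad z$ acts as $(a+b)/2$. The Clebsch--Gordan formula reads
\begin{equation}\label{eq:CG}
[a,b]\otimes[c,d]=\bigoplus_{i=0}^{\min(b-a,\,d-c)}[a+c+i,\ b+d-i].
\end{equation}
The shortest summand has end points $a+d$ and $b+c$, in some order.

Let $\g[a,b]$ be the sum of all strings $[a,b]$ in $\g$. Then
\[
\nn=\bigoplus_{a\ge0}\g[a,b],\qquad \nb=\bigoplus_{b\le0}\g[a,b],\qquad \qg=\bigoplus_{b\ge0}\g[a,b].
\]
We also need the spaces
\[
\mg=\bigoplus_{a<0<b}\g[a,b],\quad \nn^+=\bigoplus_{a>0}\g[a,b],\quad
\kg=\bigoplus_{b}\g[0,b],\quad \cg=\g[0,0].
\]
The subalgebra $\cg$ is the centralizer of $\ag$ and $e$. It contains $z$ and preserves each $\g[a,b]$. The Killing form pairs $\g[a,b]$ only with $\g[-b,-a]$. Thus $\mg^\perp=\nn+\nb$ and $\qg^\perp=\nn^+$.

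Subscripts denote homogeneous components. The centralizer of $x$ in $\g_0$ is $\kg_0=\cg\oplus\ug$, where $\ug=\bigoplus_{b>0}\g[0,b]_0=\kg_0\cap[x,\g_1]$.

We fix a Cartan involution $\theta$ with $\theta x=-y$ and $\theta z=-z$. To find one, start from any Cartan involution with $\theta z=-z$, which exists because $\ad z$ is diagonalizable over $\R$. It restricts to a Cartan involution of the semisimple part of the centralizer of $z$, which contains $\ag$. By Mostow's theorem~\cite{mostow}, a Cartan involution of a semisimple subalgebra extends to any ambient semisimple algebra. Since Cartan involutions are conjugate, an inner automorphism of this centralizer achieves $\theta x=-y$.

We have $\theta\g[a,b]=\g[-b,-a]$. The spaces $\g[a,b]$ are mutually orthogonal for the scalar product $\langle u,v\rangle=-K(u,\theta v)$, and $(\ad u)^*=-\ad\theta u$. In $\sg_0=(\R h\oplus\cg)\oplus\ug$, the first summand is $\theta$-stable, hence reductive. The second is a nilpotent ideal on which $\ad h$ has negative eigenvalues. Therefore
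\begin{equation}\label{eq:red}
\sg_0\text{ is reductive}\iff \kg=\cg\iff \g[a,0]=0\ \text{ for all } a<0 .
\end{equation}

\subsection{Changes of the lift}
Let $C$ be the stabilizer of $h$ in $S_0$. An element $c\in C$ multiplies $x$ by a number $\chi(c)$ and $y$ by $\chi(c)^{-1}$, so it preserves all $\g[a,b]$. Kostant's argument~\cite{kostant} gives
\begin{equation}\label{eq:S0}
S_0=C\exp\ug .
\end{equation}
Indeed, $\Ad(g)h-h\in\kg_0\cap[x,\g_1]=\ug$ for $g\in S_0$. Also $\Ad(\exp\ug)h=h+\ug$, by induction on the negative eigenvalues of $\ad h$ on $\ug$.

Two adapted lifts with the same parameter differ by a map $k(t)$ into the stabilizer $H\subset P$ of the vector $x\bmod\pg$. The Lie algebra of $H$ is
\[
\hg=\{u\in\pg\mid[x,u]\in\pg\}=\nn+\pg^{(1)} .
\]
The stabilizer of the line through $x\bmod\pg$ is $S_0\exp(\hg\cap\pg_+)$. Replacing $g$ by $gk$ replaces $A$ by $A^k$, where
\[
x+A^k=\Ad k^{-1}(x+A)+k^{-1}\dot k .
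\]
For $u(t)\in\hg$ the infinitesimal form of this rule is
\begin{equation}\label{eq:gauge}
\delta A=\nabla u+[A,u],\qquad \nabla u=\dot u+[x,u].
\end{equation}
Under a change of parameter $t=\phi(s)$ with $\dot\phi>0$, the lift $g(\phi(s))\exp(\lambda e)$ with $\lambda=-\log\dot\phi$ is adapted. For it
\begin{equation}\label{eq:repar}
\tilde A_0=\dot\phi\,(A_0\circ\phi)+\dot\lambda e,\qquad
\tilde A_i=\dot\phi^{\,i+1}(A_i\circ\phi)\quad(i>0).
\end{equation}

\subsection{Linearization at the flat curve}
Each $A\in C^\infty(\R,\pg)$ comes from an adapted lift $g_A$, which we normalize by $g_A(0)=1$. A natural construction therefore gives an operator acting on $A$.

\begin{lem}\label{lem:lin}
Let $U$ be the adjoint or the trivial representation of $G$. Let $F\colon C^\infty(\R,\pg)\to C^\infty(\R,U)$ be local, commute with translations of $t$, and take smooth families to smooth families. Suppose that $F(0)=0$ and $F(A^k)=k^{-1}\cdot F(A)$ for all $k\colon\R\to H$. Then $L(A)=\frac{d}{d\eps}\big|_0F(\eps A)$ is a linear differential operator $\sum_rL_r\,(d/dt)^r$ with constant coefficients, and
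\begin{align}
L(\nabla u)&=0&&\text{for }u\in C^\infty(\R,\hg),\label{eq:L1}\\
L([\xi(t),A])&=\xi(t)\cdot L(A)&&\text{for }\xi\in\nn,\quad \xi(t)=\exp(-t\ad x)\xi.\label{eq:L2}
\end{align}
\end{lem}
\begin{proof}
Apply the chain rule to $F(\eps A+\delta B_\eps)$, where $B_\eps$ is a smooth family. It shows that $L$ is linear and that $F(\eps A+\eps^2B_\eps)=\eps L(A)+O(\eps^2)$. By Peetre's theorem~\cite[\S19]{kms}, a local linear operator on smooth sections is locally a differential operator of finite order. Translation invariance makes the coefficients constant.

For $k=\exp(\eps u)$ we have $0^k=\eps\nabla u+O(\eps^2)$ and $F(0^k)=0$. This gives~\eqref{eq:L1}. For $k=\exp(s\xi(t))$ we have $\exp(tx)k=\exp(s\xi)\exp(tx)$, so $0^k=0$ and $(\eps A)^k=\eps\Ad k^{-1}A$. Hence $L(\Ad k^{-1}A)=k^{-1}\cdot L(A)$. Differentiation in $s$ gives~\eqref{eq:L2}.
\end{proof}

\section{Canonical Cartan connection}\label{sec:cartan}
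We prove Theorem~\ref{thm:cartan} in the order $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$.

\subsection{The obstruction}
Suppose that a natural Cartan connection is given. Put $\mg'=\bigoplus_{a<0\le b}\g[a,b]$, so that $\qg=\nn\oplus\mg'$.

\begin{lem}\label{lem:w}
There is a graded $\sg$-submodule $\wg\subset\g$ with $\wg+\ag=\mg'$.
\end{lem}
\begin{proof}
The form $\omega-\eta$ on $E_\gamma$ is equivariant and vanishes on vertical vectors. For a local section $p=g_Ak$ of $E_\gamma$, where $k(t)\in P$, put
\[
F(A)=\Ad k\,\bigl((\omega-\eta)(\dot p)\bigr).
\]
This does not depend on the section, and $F$ satisfies the hypotheses of Lemma~\ref{lem:lin} with $U=\g$. Under the change~\eqref{eq:repar} with $\phi(s)=\mu s$, the components of degree $i$ of both $A$ and $F$ are multiplied by $\mu^{i+1}$. Hence $L_r\g_i\subset\g_{i+r}$. By~\eqref{eq:L2} with $\xi=z$, each $L_r$ commutes with $\ad z$.

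The values $L(A)(0)$ form the graded space $\sum_r L_r(\pg)$, which is $\nn$-stable by~\eqref{eq:L2}. Let $\wg$ be the $\ag$-module it generates. Since $\ag$ normalizes $\nn$, the space $\wg$ is a graded $\sg$-module.

We claim that $\wg\subset\mg'$. Every $\nn$-valued function is $\nabla u$ for an $\nn$-valued $u$, by solving a linear ODE. For $v\in\pg^{(1)}$ and a scalar function $f$ we have $f[x,v]=\nabla(fv)-\dot fv$. So, by~\eqref{eq:L1}, it suffices to consider $A=fv$, where $v$ is the top vector of a string $[a,b]$ with $a<0\le b$. The vector $L_rv$ has degree $b+r$ and the same $z$-weight as $v$. It therefore lies in strings $[a',b']$ with $b'\ge b$ and $a'+b'=a+b$. These have $a'\le a<0$, which proves the claim.

Now let $v$ be such a top vector and take $A=\eps v$. Near $t=\eps=0$ choose a smooth family of sections $p_\eps=g_{\eps v}k_\eps$ with $k_0=1$. Put $u=\partial_\eps k_\eps|_{\eps=0}$, a $\pg$-valued function. Differentiating the relation $\eta(\dot p_\eps)\in\sg$ in $\eps$ gives
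\[
v+\nabla u-L(v)\in\sg .
\]
Project to the $[a,b]$-isotypic part of $\g/(\sg+\wg)$. There $\bar v+\nabla\bar u=0$. Suppose that $\bar u\not\equiv0$, and let $\bar u_i$ be its lowest component not identically zero. Then $a<0\le i\le b$, and the equation in degree $i-1$ says that $[x,\bar u_i]=0$. This is impossible, since $x$ acts injectively in degrees above $a$. So $\bar u=0$ and $\bar v=0$.

Thus $\mg'\subset\nn+\ag+\wg$. As $\ag+\wg\subset\mg'$ and $\nn\cap\mg'=0$, the lemma follows.
\end{proof}

Suppose that $0\ne v\in\g[a,0]$ with $a<0$. By Lemma~\ref{lem:w} we have $v\in\wg$. Since $\theta v\in\nn$, we get $[\theta v,v]\in\wg\subset\mg'\subset z^\perp$. But
\[
K(z,[\theta v,v])=-\tfrac a2K(\theta v,v)\ne0 .
\]
This contradiction and~\eqref{eq:red} show that $\sg_0$ is reductive and $\mg'=\mg$.

The $\sg$-module $\wg^\perp$ now contains $\mg^\perp=\nn+\nb$, and the $\ag$-module $\wg^\perp/\mg^\perp$ is zero or irreducible of dimension $3$. The $\ag$-module
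\[
\mathfrak d=\nn+\nb+[\nn,\nb]
\]
lies between $\mg^\perp$ and $\wg^\perp$, so it equals one of them. In both cases it is $\nn$-stable. Being $\theta$-stable, it is also $\nb$-stable. Hence $\bg=\mathfrak d\subset\wg^\perp$, which proves~(3).

\subsection{The invariant normalization space}
Assume (3). By~\eqref{eq:red}, $\pg=\nn\oplus(\mg\cap\pg)$. By~\eqref{eq:S0}, a subspace is $S^{(0)}$-invariant as soon as it is invariant under $C$ and $\sg^{(0)}$. If $[\ag,\nn]=0$, then
\begin{equation}\label{eq:W1}
W=\{w\in\mg\cap\ag^\perp\mid[y,w]=0\}
\end{equation}
has these invariance properties. It is a normalization space because it consists of the top vectors of the strings in $\mg\cap\ag^\perp$. For reductive $\sg$ this is the choice made in~\cite{dz}.

Assume from now on that $[\ag,\nn]\ne0$. The subalgebra $\bg$ is graded and stable under $\theta$, $\ag$ and $C$. In particular it is reductive, and $\mg=\bg^\perp\oplus(\bg\cap\mg)$. Write $v=v'+v''$ for the corresponding decomposition of $v\in\ag$. Then $[v',\bg]\subset\bg\cap\bg^\perp=0$. It follows that $v\mapsto v'$ and $v\mapsto v''$ are degree-preserving homomorphisms with commuting images. The second is non-zero, so by~(3) its image is $\ag''=\bg\cap\mg$. Hence $\mg=\ag\oplus\bg^\perp$ and
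\begin{equation}\label{eq:psplit}
\pg=\sg^{(0)}\oplus(\bg^\perp\cap\pg).
\end{equation}
Define
\begin{equation}\label{eq:W2}
W=\{w\in\bg^\perp\mid[y',w]=0\}.
\end{equation}
This space is graded. It is invariant under $C$ and under $\R h'+\R y'+\bg$, which contains $\sg^{(0)}$. It remains to show that it is a normalization space.

Write $\bg^\perp=\bigoplus_\ell V_\ell\otimes U_\ell$. Here $V_\ell$ is the irreducible module of dimension $2\ell+1$ for $x',h',y'$, and $U_\ell$ is a $\bg$-module. We have $e=h'/2+e''$, where $e''=z+h''/2\in\bg$. Grade $U_\ell$ by $e''$ and split it into strings for $\ag''$.

\begin{lem}\label{lem:short}
Every string $[c,d]$ of $U_\ell$ satisfies $-\ell<c\le d<\ell$.
\end{lem}
\begin{proof}
The shortest string of $[-\ell,\ell]\otimes[c,d]$ lies in $\mg$. So its end points $c+\ell$ and $d-\ell$ have strictly opposite signs. Thus either the assertion holds, or $c<-\ell$ and $d>\ell$. Let $U\subset U_\ell$ be the sum of the strings of the second kind. By~\eqref{eq:CG}, the action of $\nn$ does not lower the upper end of a string, and the action of $\nb$ does not raise the lower end. Hence $U$ is a $\bg$-submodule. All its strings have $c<0<d$. Suppose that $U\neq0$, and complexify.

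The centralizer of $e''$ in $\bg$ is $\bg_0=\cg\oplus\langle h''\rangle$. A Cartan subalgebra of $\bg_0$ is therefore one of $\bg$, and it contains $h''$ and $e''$. The element $y''$ is a root vector for a root $\alpha$ with coroot $h''$. Since $\nn$ contains a non-trivial string, it contains a root vector $X_\beta$ with
\[
[x'',X_\beta]=0,\qquad \beta(h'')<0,\qquad \beta(e'')\ge0 .
\]
Then $\beta\neq\pm\alpha$, and $\beta-\alpha$ is not a root. So $\alpha,\beta$ are the simple roots of a simple subalgebra of rank two.

Take a weight vector in $U$ that is highest for this subalgebra, of weight $\nu$. Its Weyl translate of weight $\nu_1=s_\alpha\nu$ is killed by $x''$, so $\nu_1(e'')<0$. Its translate of weight $\nu_2=s_\beta s_\alpha\nu$ is killed by $y''$, because $s_\alpha s_\beta\alpha$ is a positive root. So $\nu_2(e'')>0$. On the other hand,
\[
\nu_1-\nu_2=\nu\bigl((s_\alpha\beta)^\vee\bigr)\,\beta
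\]
is non-negative on $e''$. This is a contradiction.
\end{proof}

The space $W$ is the sum over $\ell$ of the top line of $V_\ell$ tensored with $U_\ell$. By Lemma~\ref{lem:short} it lies in $\pg$. The same lemma and~\eqref{eq:CG} show that $V_\ell\otimes U_\ell$ consists of exactly $\dim U_\ell$ strings. So $\dim W$ is the codimension of $[x,\bg^\perp]$ in $\bg^\perp$.

Modulo $[x,\bg^\perp]$ we have $x'v\otimes u\equiv-v\otimes x''u$. Iterating this gives $\bg^\perp=W+[x,\bg^\perp]$, and the sum is direct by the dimension count. Taking non-negative degrees and using~\eqref{eq:psplit}, we obtain~(2).

\subsection{The reduction}
For $N=1$ the implication $(2)\Rightarrow(1)$ is the theorem of~\cite{dz}. We recall the argument to show that it works for every $N$.

Call a lift \emph{normal} if $g^{-1}\dot g\in\sg\oplus W$. Multiplying an adapted lift by $\exp u(t)$, with $u(t)\in\g_{i+1}$ and $i\ge0$, adds $[x,u]$ to $A_i$ and keeps the lower components. So normal lifts exist, by induction on the degree, and can be chosen smoothly in families. Since $W$ is invariant, an $S^{(0)}$-valued factor preserves normality.

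Conversely, let $g$ and $gk$ be normal. Then $k(t)\in S_0\exp(\hg\cap\pg_+)$. After absorbing an $S^{(0)}$-valued factor into $g$, we may assume that $k=\exp u$, with $u(t)$ in a fixed graded complement to $\sg\cap\pg^{(1)}$ in $\pg^{(1)}$. A lowest non-zero component $u_i$ would satisfy $[x,u_i]\in\sg\oplus W$. Then $[x,u_i]\in\sg$, and $u_i\in\sg$ by~\eqref{eq:s}. Thus $u=0$.

So the normal lifts are the sections of a natural principal $S^{(0)}$-bundle. The $\sg$-component of $\omega$ on it is a natural Cartan connection. This completes the proof of Theorem~\ref{thm:cartan}.

\section{Canonical projective parameter}\label{sec:proj}
The space $[\nn,\qg]$ is a graded $\ag$-module, so it contains $x$ if and only if it contains $y$. Put
\[
\zg=\g[-1,1]\cap[\nn,\qg]^\perp=\{v\in\g[-1,1]\mid[v,\nn]\subset\nn^+\}.
\]
This is also a graded $\ag$-module, and
\begin{equation}\label{eq:crit}
x\notin[\nn,\qg]\iff K(\zg,y)\ne0 .
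\end{equation}
If $\sg_0$ is reductive, then $\nn=\cg\oplus\nn^+$ and $\ag\subset\zg$. This gives the last assertion of Theorem~\ref{thm:proj}. Below, $\{\tau,t\}$ denotes the Schwarzian derivative.

\subsection{The obstruction}
Given a natural projective structure, put $F(A)=\{\tau,t\}$, where $\tau$ is a projective parameter on the curve $g_A(t)o$. Translations and dilations of $t$ are induced on $\gamma_0$ by elements of $G$. Hence $F(0)=0$, and Lemma~\ref{lem:lin} applies with $U=\R$.

Under~\eqref{eq:repar} with $\phi(s)=\mu s$, the function $F$ is multiplied by $\mu^2$. So $L_0$ vanishes on $\g_i$ for $i\ne1$, that is, $L_0=K(v,\cdot)$ for some $v\in\g_{-1}$. Equation~\eqref{eq:L1} for constant $u\in\g_2$ gives $[x,v]=0$.

Take $A$ with compact support and integrate~\eqref{eq:L2}. All terms with $r>0$ disappear, and we get
\[
\int K\bigl(v,[\xi(t),A(t)]\bigr)\,dt=0 .
\]
Thus $v\perp[\nn,\pg]$. As $\Ad(\exp tx)$ fixes $v$ and preserves $\nn$, it follows that $v\perp[\nn,\qg]$.

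Finally, given a function $f$, solve $\{\phi,t\}=-2f$ locally with $\dot\phi>0$, and put $\lambda=-\log\dot\phi$. The lift $\exp(\phi x)\exp(\lambda h/2)\exp(\dot\lambda y/2)$ of $\gamma_0\circ\phi$ is adapted, with
\[
A=\bigl(\tfrac12\ddot\lambda+\tfrac14\dot\lambda^2\bigr)y=-\tfrac12\{\phi,t\}\,y=fy .
\]
Since $\phi$ is a projective parameter on this curve, $F(fy)=-2f$. Hence $K(v,y)=-2$, and $y\notin[\nn,\qg]$. This proves necessity.

\subsection{The structure of $\zg$}
The next proof uses the standard moment map argument for complete reducibility (compare~\cite{king}).

\begin{lem}\label{lem:z}
The space $\zg$ is $\theta$-stable, commutes with $\kg+\theta\kg$, and preserves $\mg$.
\end{lem}
\begin{proof}
First, $[\zg,\cg]\subset\g[-1,1]\cap\nn^+=0$. Let $u_j$ be an orthonormal basis of $\zg$. Then $-\theta u_j$ is the $K$-dual basis of $\theta\zg$. So $\sum u_j\otimes\theta u_j$ is invariant under $\ag$ and $e$, and $m=\sum[u_j,\theta u_j]$ lies in $\cg$. Since $[\zg,\cg]=0$, we also have $m\perp\cg$. As $K$ is non-degenerate on $\cg$, we get $m=0$. In other words, $\sum[T_j,T_j^*]=0$ for $T_j=\ad u_j$.

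Take a $\zg$-stable subspace of $\g$. With respect to it and its Euclidean complement, write $T_j=\left(\begin{smallmatrix}*&B_j\\0&*\end{smallmatrix}\right)$. The upper left block of $\sum[T_j,T_j^*]$ has trace $\sum\operatorname{tr}B_jB_j^*$, so all $B_j$ vanish. Thus the subspace and its complement are both stable under $\zg$ and $\theta\zg$.

Apply this to $\nn$ and $\nn^+$. We find that $\nn^+$ and $\kg$ are stable under $\zg$ and $\theta\zg$. Then $[\zg,\kg]\subset\kg\cap\nn^+=0$, and taking adjoints gives $[\theta\zg,\kg]=0$. Hence $[\theta\zg,\nn]\subset\nn^+$, so $\theta\zg=\zg$. Consequently $\zg$ commutes with $\theta\kg$ and preserves $\nb$. It therefore preserves $\mg=(\nn+\nb)^\perp$.
\end{proof}

\subsection{The construction}
Assume that $x\notin[\nn,\qg]$. Let $\pi$ be the projection onto $\zg$ along $\zg^\perp$. By Lemma~\ref{lem:z} it is well defined and is the Euclidean orthogonal projection. It commutes with $\ag$, $e$ and $C$. Since $K(\cdot,y)=\langle\cdot,x\rangle$, \eqref{eq:crit} shows that $\pi x\ne0$. Put $\hat v=\pi v/\langle\pi x,\pi x\rangle$ for $v\in\ag$. Then
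\[
[x,\hat x]=0,\qquad[\hat h,x]=-2\hat x,\qquad K(\hat x,y)=K(\hat h,e)=1 .
\]

There is a $K$-orthogonal decomposition $\g_0=\mg_0\oplus(\kg_0+\theta\kg_0)$, and $\ad x$ gives bijections $\mg_1\to\mg_0\to\mg_{-1}$. By Lemma~\ref{lem:z}, the equation
\[
[x,Rv]=[\hat x,v]
\]
defines a linear map $R\colon\g_0\to\mg_0$ that vanishes on $\kg_0+\theta\kg_0$. Note that $Re=\hat h/2$.

\begin{lem}\label{lem:R}
We have $R[x,u]=[\hat x,u]$ for $u\in\g_1$. The map $R$ is $K$-symmetric and commutes with $\ad\kg_0$.
\end{lem}
\begin{proof}
We have $\g_1=\mg_1\oplus\nn_1$ and $[\hat x,\nn_1]\subset\nn^+\cap\g_0=0$. So $[\hat x,u]\in\mg_0$, and the first claim follows from $[x,\hat x]=0$.

For $u,w\in\g_1$, the expression $K(R[x,u],[x,w])=-K(u,[\hat x,[x,w]])$ is symmetric in $u,w$, because $\ad x$ and $\ad\hat x$ are commuting skew operators. So $R$ is symmetric on $\mg_0$, and hence on $\g_0$.

Let $\xi\in\kg_0$ and $v\in\g_0$. Since $\xi$ commutes with $x$ and $\hat x$, the element $\rho=R[\xi,v]-[\xi,Rv]$ commutes with $x$. So $\rho\in\kg_0$. For $w=\theta\rho$, both $w$ and $[\xi,w]$ commute with $\hat x$, so both are killed by $R$. Therefore
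\[
K(\rho,w)=K([\xi,v],Rw)+K(v,R[\xi,w])=0,
\]
and $\rho=0$.
\end{proof}

For an adapted lift define
\begin{equation}\label{eq:Q}
Q=K(\hat x,A_1)+\tfrac12K(RA_0,A_0)+\tfrac12K(\hat h,\dot A_0).
\end{equation}
This expression is modeled on the Virasoro density of Drinfeld--Sokolov reduction~\cite{ds,ortw}. It is a constant multiple of that density when $x$ is a principal nilpotent element and $e=h/2$. In general $\hat x$ is not proportional to $x$.

\begin{lem}
For a fixed parameter, $Q$ does not depend on the adapted lift.
\end{lem}
\begin{proof}
We compute the variation of $Q$ under~\eqref{eq:gauge} with $u(t)\in\hg_i$.

Let $i=0$. Then $u\in\kg_0$, $\delta A_0=\dot u+[A_0,u]$ and $\delta A_1=[A_1,u]$. The terms with $\dot u$ vanish because $R\dot u=0$ and $\hat h\perp\kg_0$. The others vanish because $u$ commutes with $\hat x$ and $\hat h$, and $R\circ\ad u$ is skew.

Let $0<i<1$. Then $u\in\nn$ and $[\hat x,u]\in\nn^+\cap\g_{i-1}=0$. Since $\delta A_0=0$ and $\delta A_1=[A_{1-i},u]$, we get $\delta Q=0$.

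Let $i=1$. Then $\delta A_0=[x,u]$ and $\delta A_1=\dot u+[A_0,u]$. By Lemma~\ref{lem:R},
\[
\delta Q=K(\hat x,\dot u)+K(\hat x,[A_0,u])+K(A_0,[\hat x,u])+\tfrac12K([\hat h,x],\dot u)=0 .
\]

For $i>1$ the only possible term is $K(\hat x,[x,u])$, which is zero.

Locally, a map into $H$ is a constant times $\exp u(t)$ with $u(t)\in\hg$. By~\eqref{eq:S0}, every component of $H$ meets $\ker\chi\subset C$. Constant elements of $\ker\chi$ preserve $\hat x$, $\hat h$ and $R$, and hence $Q$.
\end{proof}

Substitute~\eqref{eq:repar} into~\eqref{eq:Q}. The terms $\frac12\dot\phi\dot\lambda K(\hat h,A_0)$ and $\frac12\ddot\phi K(\hat h,A_0)$ cancel, and we obtain
\[
\tilde Q=\dot\phi^2(Q\circ\phi)+\tfrac12\ddot\lambda+\tfrac14\dot\lambda^2
=\dot\phi^2(Q\circ\phi)-\tfrac12\{\phi,s\}.
\]
If the curve also has adapted lifts for the opposite orientation, then by~\eqref{eq:S0} there is $c\in C$ with $\chi(c)=-1$. The lift $g(-s)c$ has $\tilde A(s)=-\Ad c^{-1}A(-s)$, so $\tilde Q(s)=Q(-s)$. Thus the same transformation rule holds in this case.

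By the chain rule for the Schwarzian, the solutions of $\{\tau,t\}=-2Q$ do not depend on any of the choices. They form a natural projective structure. This completes the proof of Theorem~\ref{thm:proj}.

\section{Examples}\label{sec:ex}
\subsection{Integral curves of flags}
Let $G=SL(V)$ and $N=1$. The graded space $V$ splits into Jordan chains of $x$:
\[
V=\bigoplus_I V_I\otimes\R^{m_I},\qquad m_I\ge1 .
\]
Here $I$ runs over distinct segments of integers, and $V_I$ is a chain occupying the degrees in $I$. These data determine the type of the curve (see~\cite{flags}). Let $|I|$ be the number of points of $I$. Two segments $[a,b]$ and $[c,d]$ are \emph{nested} if $a<c\le d<b$ or $c<a\le b<d$. Two distinct segments \emph{overlap} if they are neither disjoint nor nested.

\begin{thm}\label{thm:A}
Curves of type $x$ admit a natural projective structure if and only if some segment with at least two points overlaps no other segment.

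They admit a natural Cartan connection if and only if no two segments overlap and
\[
\sum_{I\in\mathcal D}m_I^2\,(|I|^2-1)\le3,
\]
where $\mathcal D$ is the set of segments that are disjoint from some other segment.
\end{thm}
\begin{proof}
Apply~\eqref{eq:CG} to $\Hom(V_I,V_J)$ for $I\ne J$. For nested segments this space lies in $\mg$. For disjoint segments it lies in $\nn^+$ or in $\theta\nn^+$. For overlapping segments it contains a non-trivial string with an end point $0$. Moreover, $\sll(V_I)\otimes\gl(m_I)\subset\mg$ and $\cg+\R\,\mathrm{id}=\bigoplus\gl(m_I)$. For $v\in\ag$, let $v_I$ be its component acting on $V_I\otimes\R^{m_I}$.

Suppose that $|I|\ge2$ and $I$ overlaps no other segment. The description above gives $[x_I,\nn]\subset\nn^+$. So $x_I\in\zg$, and $K(x_I,y)\neq0$. By~\eqref{eq:crit} and Theorem~\ref{thm:proj}, a natural projective structure exists.

Conversely, suppose that $\zg\ne0$. Since $\zg$ commutes with $\cg$, a string in $\zg$ has the form $\{\sum c_Iv_I\mid v\in\ag\}$. Choose $I$ with $|I|\ge2$ and $c_I\neq0$. If $I$ overlaps $J$, there is $\xi\in\Hom(V_I,V_J)\cap(\kg+\theta\kg)$ that does not commute with $\ag$. By Lemma~\ref{lem:z}, $\xi v=\kappa v\xi$ for all $v\in\ag$, where $\kappa=c_J/c_I$. Applying this twice to commutators gives $\xi v=\kappa^2v\xi=\kappa\,\xi v$. As $\ag V_I=V_I$, we get $\kappa=1$. Then $\xi$ commutes with $\ag$, a contradiction.

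By~\eqref{eq:red}, $\sg_0$ is reductive exactly when there are no overlaps. Assume this. The algebra $\bg$ contains $\sll(V_I\otimes\R^{m_I})$ for every $I\in\mathcal D$. So the displayed sum is at most $\dim(\bg\cap\mg)=\dim\bg-\dim(\nn+\nb)$. If the sum is at most $3$, the segments in $\mathcal D$ have at most two points, and hence are pairwise disjoint. Then $\bg=\cg+\sll\bigl(\bigoplus_{I\in\mathcal D}V_I\otimes\R^{m_I}\bigr)$, and the sum equals $\dim(\bg\cap\mg)$. It remains to apply Theorem~\ref{thm:cartan}.
\end{proof}

In the following examples all multiplicities are $1$ and $[\ag,\nn]\ne0$.
\begin{center}
\begin{tabular}{l|c|c|c}
segments & connection & $\sg_0$ reductive & projective structure\\ \hline
$[0,5],[1,2],[4,4]$ & yes & yes & yes\\
$[0,6],[1,2],[4,5]$ & no & yes & yes\\
$[0,3],[1,2],[2,2]$ & no & no & yes\\
$[0,2],[1,2]$ & no & no & no
\end{tabular}
\end{center}
The last line is the $F_{2,4}(\R^5)$ example of~\cite{dz}. The conclusion drawn there is thus valid for all natural constructions.

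\subsection{Curves in Grassmann varieties}
Consider the curves in $\Gr_r(\R^n)$ whose osculating spaces have fixed dimensions $r=r_0<r_1<\dots<r_m=n$. Their osculating flags are exactly the curves of one type $x$. For this type all segments have the same upper end, so any two distinct segments overlap. Theorem~\ref{thm:A} gives the following.

\begin{cor}
These curves admit a natural projective structure if and only if $r_i=(i+1)r$ for all $i$. The same condition is necessary and sufficient for a natural Cartan connection.
\end{cor}

\section{Generalizations and discussion}\label{sec:disc}
\subsection{Curves in parabolic geometries}
Let $(\mathcal G,\omega)$ be any Cartan geometry of type $(G,P)$. Define adapted lifts by $\omega(\dot g)\in x+\pg$. The existence proofs use only the transformation rules for $A$, and these remain valid. The flat model is one of these geometries, so the obstructions apply too. Hence Theorems~\ref{thm:cartan} and~\ref{thm:proj} also give the exact conditions for constructions defined on curves of type $x$ in all geometries of type $(G,P)$.

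\subsection{Limits of the results}
The non-existence statements concern constructions that are smooth on all curves of a given type, including the flat one. They do not exclude constructions that require some invariant to be non-zero.

Invariance of $\sg+W$ alone makes the frame bundle principal, without providing a Cartan connection. We do not classify the types with this weaker property. Nor do we treat non-integral tangent directions whose $P$-orbit has no homogeneous representative, or submanifolds of higher dimension.

\end{document}
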